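\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\N}{\mathcal{N}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\Amp}{\mathbb{A}}
\newcommand{\av}[1]{\big\langle #1\big\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\title{A gauge-invariant double copy for extended heavy bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the gauge-invariant double copy of heavy-mass effective theory from point particles to heavy charges and strings in arbitrary periodic motion. The BCJ numerators are nested Poisson brackets of abelian Wilson lines. On one contour, they give the tree amplitudes for any number of gluons coupled to a charge following that contour. Their products on two contours give the tree amplitudes for any number of gravitons coupled to the classical closed string with those left- and right-movers, exactly in its spin and size. We prove both statements from the field equations, in any dimension, and obtain the numerators in closed form. They are unique, gauge invariant and free of massless poles. The known Hopf-algebra numerators for a heavy particle are the special case of a straight contour.
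\end{abstract}

\section{Introduction}

A body that is much heavier than the quanta it scatters can be treated as a classical source. For a body without structure this leads to heavy-mass effective theory (HEFT) \cite{Georgi}, whose graviton amplitudes are the input for unitarity computations of classical two-body scattering \cite{BCTW2}. Real bodies also rotate, vibrate and have a size. It is natural to ask how much of the simplicity of HEFT amplitudes survives these effects.

For point particles, that simplicity was uncovered by Brandhuber, Chen, Travaglini and Wen \cite{BCTW}. They found a form of the colour-kinematics duality \cite{BCJ} in which the BCJ numerators are unique, gauge invariant and free of massless poles. They constructed these numerators up to six points, and asked for a closed form and for the inclusion of spin. A formula for all multiplicities was then derived from a quasi-shuffle Hopf algebra \cite{Hopf}; see also \cite{CM}. It has been extended to scalars of finite mass \cite{finite}, to spin one-half \cite{fermion} and to higher-derivative gluon interactions \cite{CRW}. Fu, Vanhove and Wang obtained the scalar and fermion numerators as field-theory limits of nested commutators of string vertex operators \cite{FVW}, and Mansfield has given explicit Lie algebras generating pure Yang-Mills numerators \cite{Mansfield}. For classical spin, gauge-invariant double copies have been built at low multiplicity \cite{BCS}.

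Less is known about extended bodies. Goldberger and Li found evidence that the double copy of spinning sources describes a classical closed string \cite{GL}, and a double copy for string motion in a constant electric field was proposed in \cite{MPRW}. The coupling of one graviton to a string factorises into left- and right-moving currents \cite{DV}, and has been compared with that of a Kerr black hole \cite{CP,ADFP}. Four-point amplitudes of excited quantum strings were studied in \cite{four}. Firrotta recently found classical strings whose multipoles approach those of Kerr, and posed the computation of their Compton amplitudes as the next problem \cite{Firrotta}.

In this paper we construct gauge-invariant numerators for an arbitrary periodic contour $x(\tau)$ and any multiplicity. The construction assigns an abelian Wilson line to each massless particle and a Poisson bracket to each cubic vertex. We prove that one copy of the numerators gives the Yang-Mills amplitudes of a heavy charge on $x$. We then prove that two copies give the gravitational amplitudes of the string $x(\sigma^+)+\tilde x(\sigma^-)$, including its recoil and deformation. The results of \cite{BCTW,Hopf} correspond to $x=\tilde x=v\tau$. As in those papers we work at tree level and at leading order in the mass, so the finite-mass results of \cite{finite,fermion} are complementary to ours.

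Several ingredients have a history. The bracket is that of a chiral boson, familiar from the invariant charges of the classical string \cite{Pohlmeyer}. It can be viewed as a classical counterpart of the deformed commutator in \cite{FVW}, which is the work closest to ours. Our Yang-Mills proof is a variant of Polyakov's loop-space equation \cite{Polyakov}. The gravity proof combines the one-loop origin of the string background equations \cite{CFMP} with a two-variable version of Adler's trace \cite{Adler}. It leads to a bi-adjoint scalar equation with a doubled Poisson bracket, a form that Kim conjectured for a different phase space, ambitwistor space \cite{Kim}. Finally, some factorisation is to be expected from the KLT relations \cite{KLT}, although we do not use them. To our knowledge, the Poisson-bracket formula for the numerators, its validity on general contours, and the resulting closed form for all tree amplitudes of a classical string are new.

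Section~\ref{sec:2} defines the amplitudes and Section~\ref{sec:3} recalls the point-particle result. In Section~\ref{sec:4} we state the new double copy, prove it, and evaluate the numerators. Section~\ref{sec:5} contains examples, Section~\ref{sec:6} treats pure Yang-Mills theory, and Section~\ref{sec:7} concludes.

\section{Elements of heavy-mass effective theory on a contour}
\label{sec:2}

We consider $n$ massless particles in $D$ dimensions, with $p_j^2=\varepsilon_j\cdot p_j=0$. Including the two heavy legs, this is an $(n+2)$-point process. For a set of labels $S$ we write
\begin{equation}
p_S=\sum_{j\in S}p_j\,,\qquad s_S=p_S^2\,,\qquad
F_j^{\mu\nu}=p_j^\mu\varepsilon_j^\nu-\varepsilon_j^\mu p_j^\nu\,,
\end{equation}
and $F_S$ is the matrix product of the $F_j$, $j\in S$, in increasing order, with $F_\emptyset=1$. We assume $s_S\neq0$ for $|S|\geq2$. Couplings, the overall mass or tension, and the energy-conserving delta function are omitted.

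\subsection{Contours}

A \emph{contour} is a smooth curve with $x(\tau+2\pi)=x(\tau)+2\pi u$ for some vector $u$. We set $e_j=e^{ip_j\cdot x(\tau)}$ and $\omega_S=u\cdot p_S$, and define the harmonics of its current by
\begin{equation}\label{current}
\dot x^\mu e^{ip\cdot x}=\sum_{m\in\mathbb Z}\J^\mu_m(p)\,e^{i(u\cdot p+m)\tau}\,.
\end{equation}
Every function we average is a finite sum of series $f=\sum_{k\in\omega+\mathbb Z}f_ke^{ik\tau}$ with rapidly decreasing coefficients. The average $\langle f\rangle$ is the coefficient $f_0$. With $\partial=d/d\tau$, we let $\partial^{-1}$ multiply $f_k$ by $1/(ik)$ for $k\neq0$ and remove $f_0$. Then
\begin{equation}\label{rules}
\langle\partial f\rangle=0\,,\qquad
\av{f_1\,\partial^{-1}f_2}=-\av{(\partial^{-1}f_1)f_2}\,,\qquad
\partial\partial^{-1}f=\partial^{-1}\partial f=f-\langle f\rangle
\end{equation}
for any such functions $f,f_1,f_2$.

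The amplitudes vanish unless $\omega_{1\ldots n}$ is an integer, which is zero for elastic scattering. We stay away from the poles of the heavy propagators by requiring
\begin{equation}\label{nonres}
\omega_S\notin\mathbb Z\qquad\text{for every non-empty proper subset } S\subset\{1,\ldots,n\}\,.
\end{equation}
Terms that contain all $n$ labels are said to be of \emph{top order}.

\subsection{Gluon amplitudes}

Gluon self-interactions are collected in the perturbative solution \cite{BG}
\begin{equation}
\bA^\mu=\sum_wT_w\,A_w^\mu\,e^{ip_w\cdot x}\,,\qquad A_j=\varepsilon_j\,,\qquad
\partial^\mu\bF_{\mu\nu}+i[\bA^\mu,\bF_{\mu\nu}]=0\,,
\end{equation}
where $\bF_{\mu\nu}=\partial_\mu\bA_\nu-\partial_\nu\bA_\mu+i[\bA_\mu,\bA_\nu]$. The sum is over non-empty words, and $A_w$ is a Berends-Giele current. The factor $T_w$ is the ordered product of formal colour generators, set to zero whenever a label repeats.

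A heavy charge on $x$ couples through the Wilson line $P\exp(-i\int\ba\,d\tau)$ with $\ba=\dot x\cdot\bA(x)$. Its colour-ordered tree amplitudes $A(w;x)$ are generated by
\begin{equation}\label{defA}
U=1-i\partial^{-1}(\ba U)\,,\qquad
\Amp=\langle\ba U\rangle=\sum_wT_w\,A(w;x)\,.
\end{equation}
For $x=v\tau$, iterating this equation gives vertices $v^\mu$ and propagators $1/(v\cdot p_{1\ldots j})$. These are the HEFT Feynman rules used in \cite{BCTW}.

\subsection{Graviton amplitudes}

We allow general polarisations $\varepsilon_j^\mu\tilde\varepsilon_j^\nu$, with $\tilde\varepsilon_j\cdot p_j=0$, so that a two-form $B$ and a dilaton $\phi$ accompany the graviton. In the string frame, the perturbative solution is
\begin{equation}
g_{\mu\nu}+B_{\mu\nu}=\eta_{\mu\nu}+h_{\mu\nu}\,,\qquad
h=\sum_{S\neq\emptyset}t_S\,h_S\,e^{ip_S\cdot x}\,,\qquad
h_j^{\mu\nu}=4\,\varepsilon_j^\mu\tilde\varepsilon_j^\nu\,,
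\end{equation}
with a similar expansion for $\phi$. Here $t_S=\prod_{j\in S}t_j$, and the $t_j$ commute and square to zero. The field equations we need are, with $H=dB$,
\begin{equation}\label{fieldeq}
R_{\mu\nu}-\tfrac14H_{\mu\kappa\lambda}H_\nu{}^{\kappa\lambda}+2\nabla_\mu\nabla_\nu\phi=0\,,\qquad
\nabla^\lambda\big(e^{-2\phi}H_{\lambda\mu\nu}\big)=0\,.
\end{equation}
For $\tilde\varepsilon_j=\varepsilon_j$ and $\varepsilon_j^2=0$ one can set $B=\phi=0$, which gives pure Einstein gravity.

The heavy body is a string with conformal-gauge Lagrangian $(g+B)_{\mu\nu}\partial_+X^\mu\partial_-X^\nu$. We expand it around a free solution,
\begin{equation}
X=X_0+Z\,,\qquad X_0=x(\sigma^+)+\tilde x(\sigma^-)\,,
\end{equation}
where $x$ and $\tilde x$ are contours, each obeying \eqref{nonres}. Averages are now taken in both $\sigma^+$ and $\sigma^-$. The interaction, its gradient and the propagator are
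\begin{equation}
I[X]=\av{h_{\mu\nu}(X)\,\partial_+X^\mu\partial_-X^\nu}\,,\qquad
\delta I=\langle\delta X\cdot I'\rangle\,,\qquad
G=\tfrac12\,\partial_+^{-1}\partial_-^{-1}\,.
\end{equation}
The sum of connected tree diagrams is the on-shell action $\Psi$, which defines the amplitudes $M$:
\begin{equation}\label{defM}
Z=G\,I'[X_0+Z]\,,\qquad
\Psi=\langle\partial_+Z\cdot\partial_-Z\rangle+I[X_0+Z]=4\sum_St_S\,M(S;x,\tilde x)\,.
\end{equation}
By \eqref{nonres}, $X$ solves the string equation of motion below top order.

If $u=\tilde u$ and $\dot x^2=\dot{\tilde x}^2=0$, then $X_0$ is a general closed Nambu-Goto string. These constraints persist below top order, because $\partial_\mp$ annihilates $g_{\mu\nu}\partial_\pm X^\mu\partial_\pm X^\nu$ and is invertible on the corrections. Our proof does not need them. If instead $x=\tilde x=v\tau$, then $X$ depends only on $\sigma^++\sigma^-$ and follows a geodesic. This is the worldline description of a heavy scalar \cite{MPS}.

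\section{The double copy for point particles}
\label{sec:3}

For a heavy scalar of velocity $v$, the representation found in \cite{BCTW} is
\begin{equation}\label{old}
A=\sum_{\Gamma\ \text{ordered}}\frac{\N(\Gamma,v)}{d_\Gamma}\,,\qquad
M=\sum_{\Gamma\ \text{unordered}}\frac{\N(\Gamma,v)^2}{d_\Gamma}\,.
\end{equation}
Here $\Gamma$ is a nested commutator of $1,\ldots,n$, or equivalently a rooted cubic graph. The first sum runs over bracketings of the word $1\ldots n$. The second runs over all nested commutators, counting once those that differ by a sign. The denominator has one factor $s_S$ for each bracket, for example $d_{[[1,2],3]}=s_{12}s_{123}$.

In the normalisation of \cite{BCTW}, the closed form of \cite{Hopf} reads, for $n\geq2$,
\begin{equation}\label{hopf}
\N([\ldots[1,2],\ldots,n],v)=2^{n-1}\!\!\sum_{(S_1,\ldots,S_r)}\!\!(-1)^{n+r}\,
\frac{v\cdot F_{S_1}\cdot v}{v\cdot p_1}
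\prod_{i=2}^r\frac{p_{\Theta_i}\cdot F_{S_i}\cdot v}{v\cdot(p_{S_1}+\cdots+p_{S_{i-1}})}\,.
\end{equation}
The sum is over ordered partitions of $\{1,\ldots,n\}$ into any number of blocks, with $1\in S_1$. The set $\Theta_i$ consists of the labels in $S_1\cup\cdots\cup S_{i-1}$ that are smaller than $\min S_i$.

The proof in \cite{Hopf} matches the heavy poles and excludes a polynomial remainder by gauge invariance and power counting. An extended body has a size, and its amplitudes contain all powers of the momenta, so the last step is not available. We work with the field equations instead, and will recover \eqref{old} and \eqref{hopf} along the way.

\section{A double copy from Poisson brackets of Wilson lines}
\label{sec:4}

\subsection{The kinematic algebra and the main result}
\label{sec:algebra}

By a \emph{functional with labels $S$} we mean a finite sum of averages of expressions built from $\dot x$ and the $e_j$, $j\in S$, using products, $\partial$ and $\partial^{-1}$. Each $e_j$ appears exactly once in every term. To differentiate functionals we let the contour carry \emph{probes},
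\begin{equation}
x(\tau)\ \to\ x(\tau)+\sum_b\theta_b\,c_b\,e^{i\nu_b\tau}\,,
\end{equation}
with constant vectors $c_b$, arbitrary frequencies $\nu_b$, and commuting parameters with $\theta_b^2=0$. By \eqref{rules}, any variation can be written as $\delta f=\langle\delta x\cdot f'\rangle$, where $f'$ is built by the same operations. Put $f'(k)=\langle e^{ik\tau}f'\rangle$. The bracket of two functionals with disjoint labels is the functional
\begin{equation}\label{bracket}
\{f_1,f_2\}=2i\,\av{f_1'\cdot\partial^{-1}f_2'}=2\sum_{k\neq0}\frac{f_1'(k)\cdot f_2'(-k)}{k}\,.
\end{equation}

This is a Lie bracket. Antisymmetry follows from \eqref{rules}. Writing $\hat f=2i\partial^{-1}f'$, and $f''$ for the second variation, we have
\begin{equation}
\{\{f_1,f_2\},f_3\}=f_1''(\hat f_2,\hat f_3)-f_2''(\hat f_1,\hat f_3)\,.
\end{equation}
The cyclic sum vanishes because each $f_i''$ is symmetric.

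The generators are the abelian Wilson lines
\begin{equation}\label{W}
W_j=\langle\varepsilon_j\cdot\dot x\;e_j\rangle\,,\qquad W_j'=i\,e_j\,F_j\cdot\dot x\,.
\end{equation}
Note that $W_j'$ is non-zero even on contours where $W_j$ vanishes. We define $\N(\Gamma,x)$ by replacing each label $j$ in $\Gamma$ with $W_j$, and each commutator with \eqref{bracket}. For instance,
\begin{equation}
\N([[1,2],[3,4]],x)=\{\{W_1,W_2\},\{W_3,W_4\}\}[x]\,.
\end{equation}
We write $\tilde\N$ for the same object with polarisations $\tilde\varepsilon_j$.

Our main result is that, for all $n$ and $D$ and all contours obeying \eqref{nonres}, the amplitudes \eqref{defA} and \eqref{defM} are
\begin{align}
A(1\ldots n;x)&=\sum_{\Gamma\ \text{ordered}}\frac{\N(\Gamma,x)}{d_\Gamma}\,,\label{mainA}\\
M(1\ldots n;x,\tilde x)&=\sum_{\Gamma\ \text{unordered}}\frac{\N(\Gamma,x)\,\tilde\N(\Gamma,\tilde x)}{d_\Gamma}\,.\label{mainM}
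\end{align}
The numerators have the following properties.
\begin{itemize}
\item[{\bf 1.}] They obey the Jacobi relations and are crossing symmetric, since they are nested Lie brackets.
\item[{\bf 2.}] Each is gauge invariant, since $W_j$ vanishes identically for $\varepsilon_j=p_j$.
\item[{\bf 3.}] They have no massless poles. All denominators come from $\partial^{-1}$, and vanish only at the resonances $\omega_S\in\mathbb Z$ of the heavy body.
\item[{\bf 4.}] They are unique. The Jacobi relations reduce any set of numerators to the $(n-1)!$ left-nested ones that start with label 1. The matrix relating these to the $(n-1)!$ amplitudes that start with label 1 consists of bi-adjoint Berends-Giele currents. It is invertible, and its inverse is the KLT momentum kernel \cite{FMM}.
\end{itemize}

We prove \eqref{mainA} and \eqref{mainM} by induction on $n$. Since the bracket involves derivatives, the induction is carried out for contours with any number of probes. Condition \eqref{nonres} is then replaced by
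\begin{equation}\label{nonres2}
\omega_S+\nu_{\mathcal P}\notin\mathbb Z\,,\qquad \nu_{\mathcal P}=\sum_{b\in\mathcal P}\nu_b\,,
\end{equation}
for every non-empty proper set of labels $S$ and every set of probes $\mathcal P$. We call such contours \emph{non-resonant}. They remain so if some labels are dropped.

We will use the fact that \emph{an identity between functionals that holds on non-resonant contours may be differentiated there}. To see this, let $L$ be the set of labels, add a probe $\theta$ of frequency $\nu$, and consider the coefficient of $\theta\prod_{b\in\mathcal Q}\theta_b$. Probes outside $\mathcal Q$ can be discarded. Both sides vanish unless $\nu+\omega_L+\nu_{\mathcal Q}\in\mathbb Z$. In that case, for $\mathcal P\subseteq\mathcal Q$ and non-empty proper $S\subset L$,
\begin{equation}
\omega_S+\nu_{\mathcal P}+\nu\equiv-\big(\omega_{L\setminus S}+\nu_{\mathcal Q\setminus\mathcal P}\big)\not\equiv0\pmod{\mathbb Z}\,.
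\end{equation}
Hence the contour with the new probe is non-resonant, and the identity applies to it. For two contours the argument applies to each separately.

\subsection{Proof for gluons}

Define $\bar U=1+i\partial^{-1}(\bar U\ba)$. Varying the series \eqref{defA} term by term and using \eqref{rules} gives
\begin{equation}
\delta\Amp=\langle\bar U\,\delta\ba\,U\rangle\,.
\end{equation}
Since $\delta\ba$ carries at least one label, $U$ and $\bar U$ are needed only below top order. There, by \eqref{nonres2}, no term that carries a label has a zero mode. It follows that
\begin{equation}\label{transport}
\partial U=-i\ba U\,,\qquad \partial\bar U=i\bar U\ba\,,\qquad \bar UU=1
\end{equation}
below top order. Now put $Y=\delta x\cdot\bA$, so that
\begin{equation}\label{vara}
\delta\ba=\delta x^\mu\,\bF_{\mu\nu}\,\dot x^\nu+\partial Y+i[\ba,Y]\,.
\end{equation}
Between $\bar U$ and $U$ the last two terms become $\partial(\bar UYU)$, which averages to zero. Hence
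\begin{equation}\label{gradA}
\Amp'_\mu=\bar U\,\bF_{\mu\nu}\dot x^\nu\,U\,.
\end{equation}

Let $\delta_\mu$ be the derivative with respect to a rigid translation of the contour, and $\Box=\delta^\mu\delta_\mu$. On a functional with labels $S$, $\Box$ is multiplication by $-s_S$. Equations \eqref{transport} and \eqref{vara} with constant $\delta x$ give, below top order,
\begin{equation}
\partial\big[\bar U(\delta_\mu+i\bA_\mu)U\big]
=-i\,\bar U\big(\delta_\mu\ba-\partial\bA_\mu-i[\ba,\bA_\mu]\big)U=-i\,\Amp'_\mu\,.
\end{equation}
The expression in square brackets on the left has no zero mode, so we can integrate:
\begin{equation}
\delta_\mu U=-i\bA_\mu U-iU\,\partial^{-1}\Amp'_\mu\,,\qquad
\delta_\mu\bar U=i\bar U\bA_\mu+i\big(\partial^{-1}\Amp'_\mu\big)\bar U\,.
\end{equation}
Applying $\delta^\mu$ to \eqref{gradA}, in which $\bF$ carries at least one label, we obtain at all orders
\begin{equation}
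\delta^\mu\Amp'_\mu=\bar U\big(\partial^\mu\bF_{\mu\nu}+i[\bA^\mu,\bF_{\mu\nu}]\big)\dot x^\nu U
-i\big[\Amp'_\mu,\partial^{-1}\Amp'^\mu\big]\,.
\end{equation}
The first term vanishes by the Yang-Mills equation. Averaging, and using $\delta_\mu\Amp=\langle\Amp'_\mu\rangle$ and \eqref{rules}, we find $\Box\Amp=-2i\langle\Amp'\cdot\partial^{-1}\Amp'\rangle$. The coefficient of $T_1\cdots T_n$ is
\begin{equation}\label{recA}
s_{1\ldots n}\,A(1\ldots n)=\sum_{j=1}^{n-1}\big\{A(1\ldots j),\,A(j{+}1\ldots n)\big\}\,.
\end{equation}

For one gluon, $A(j)=W_j$. For $n\geq2$ we insert \eqref{mainA} for the shorter words into \eqref{recA}, which is allowed because it may be differentiated. Every bracketing of $1\ldots n$ is uniquely of the form $[\Gamma_1,\Gamma_2]$, with denominator $s_{1\ldots n}d_{\Gamma_1}d_{\Gamma_2}$. This proves \eqref{mainA}.

\subsection{Proof for gravitons}

For a functional $\Phi$ of two contours, let $\Phi_{\mu\nu}(\alpha,\beta)$ be its mixed second derivative along a probe $e^{i\alpha\sigma^+}$ of $x^\mu$ and a probe $e^{i\beta\sigma^-}$ of $\tilde x^\nu$. The doubled bracket is
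\begin{equation}\label{double}
\{\Phi,\Xi\}_\otimes=4\sum_{\alpha,\beta\neq0}\frac{\Phi_{\mu\nu}(\alpha,\beta)\,\Xi^{\mu\nu}(-\alpha,-\beta)}{\alpha\beta}\,.
\end{equation}
It is symmetric, and by \eqref{bracket} it acts on products of left and right functionals as
\begin{equation}\label{factor}
\{f_1\tilde f_1,f_2\tilde f_2\}_\otimes=\{f_1,f_2\}\,\{\tilde f_1,\tilde f_2\}\,.
\end{equation}
We will show that on non-resonant contours
\begin{equation}\label{loop}
\Box\Psi+\tfrac18\{\Psi,\Psi\}_\otimes=0\,,
\end{equation}
where $\Box$ now refers to translations of $X_0$. The idea is to compute one residue of the string's fluctuation determinant in two ways. At large worldsheet momentum it gives the field equations, while its poles at finite momentum give \eqref{loop}.

\paragraph{The second variation.}
Write worldsheet modes as $e^{ik\sigma}$ with $k\sigma=k_+\sigma^++k_-\sigma^-$. In \eqref{defM}, $\delta Z$ contains only modes with $k_+k_-\neq0$, whereas $I'-2\partial_+\partial_-Z$ contains only modes with $k_+k_-=0$. The variation of $Z$ therefore drops out, and $\delta\Psi=\langle\delta X_0\cdot I'[X]\rangle$. Let $I''$ be the matrix differential operator defined by $\delta I'=I''\delta X$, with indices raised by $\eta$. Since $\delta X=\delta X_0+GI''\delta X$, the second variation of $\Psi$ is
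\begin{equation}\label{hess}
\Psi''=I''+I''GI''+I''GI''GI''+\cdots\,.
\end{equation}
The series terminates because each $I''$ carries a label. In terms of the matrix elements $O(k'|k)=\langle e^{-ik'\sigma}Oe^{ik\sigma}\rangle$, and with $\tr$ the trace over Lorentz indices,
\begin{equation}\label{elements}
\begin{split}
\tr\Psi''(0|0)&=\Box\Psi\,,\\
\tr\big[\Psi''(0,\beta|\alpha,0)\,\Psi''(\alpha,0|0,\beta)\big]&=\Psi_{\mu\nu}(\alpha,-\beta)\,\Psi^{\mu\nu}(-\alpha,\beta)\,.
\end{split}
\end{equation}

\paragraph{A residue trace.}
Consider formal operators $O=\sum_{i,j}o_{ij}(\sigma)\,\partial_+^i\partial_-^j$ with matrix coefficients and with $i,j$ bounded above. In this algebra $\partial_\pm^{-1}$ are true inverses, expanded at large $k_\pm$. Define
\begin{equation}
\Res O=\Big[\text{coefficient of }\frac1{k_+k_-}\text{ in }\tr O(k|k)\Big]=-\langle\tr o_{-1,-1}\rangle\,.
\end{equation}
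Then $\Res(O_1O_2)=\Res(O_2O_1)$. Indeed, for each pair of opposite Fourier modes of $O_1$ and $O_2$, the two traced matrix elements differ by a shift of $k$, and a shift does not change the coefficient of $1/(k_+k_-)$. For operators of the form $1+O(t)$, the logarithm and the Baker-Campbell-Hausdorff series terminate. On such operators $\Res\log$ is therefore additive under products and invariant under conjugation. The quantity we evaluate is
\begin{equation}
\Lambda=-\Res\log(1-GI'')=\sum_{r\geq1}\frac1r\Res\,(GI'')^r\,.
\end{equation}

\paragraph{Evaluation at large momentum.}
The gradient of the full string action is
\begin{equation}\label{eom}
I'_\lambda-2\,\partial_+\partial_-X_\lambda=-2g_{\lambda\mu}\big(\partial_+\partial_-X^\mu+\C^\mu_{\nu\rho}\,\partial_+X^\nu\partial_-X^\rho\big)\,,
\end{equation}
where $\C^\mu_{\nu\rho}$ is the Christoffel symbol minus $\frac12H^\mu{}_{\nu\rho}$. The expression in parentheses vanishes below top order. It may thus be set to zero whenever it multiplies a term with a label, such as $\partial_\kappa g_{\lambda\mu}$, $\C$ or $\partial_\kappa\phi$. Linearising \eqref{eom} and multiplying by $-G$ gives
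\begin{equation}\label{lin}
1-GI''=\partial_+^{-1}\partial_-^{-1}\,g\,\big[(\partial_++Q)(\partial_-+P)+V\big]\,,
\end{equation}
where $g$ stands for the matrix $\eta^{\mu\kappa}g_{\kappa\lambda}$, and
\begin{align}
P^\mu{}_\lambda&=\C^\mu_{\lambda\rho}\,\partial_-X^\rho\,,\qquad
Q^\mu{}_\lambda=\C^\mu_{\nu\lambda}\,\partial_+X^\nu\,,\nonumber\\
V^\mu{}_\lambda&=\partial_\lambda\C^\mu_{\nu\rho}\,\partial_+X^\nu\partial_-X^\rho-(\partial_+P+QP)^\mu{}_\lambda\\
&=\big(\partial_\lambda\C^\mu_{\nu\rho}-\partial_\nu\C^\mu_{\lambda\rho}
+\C^\mu_{\lambda\kappa}\C^\kappa_{\nu\rho}-\C^\mu_{\nu\kappa}\C^\kappa_{\lambda\rho}\big)\,\partial_+X^\nu\partial_-X^\rho\,.\nonumber
\end{align}
The right-hand side of \eqref{lin} is the product, in this order, of
\begin{equation}
\begin{gathered}
\partial_+^{-1}\partial_-^{-1}\,g\,\partial_+\partial_-\,,\qquad
\partial_-^{-1}(1+\partial_+^{-1}Q)\,\partial_-\,,\\
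1+\partial_-^{-1}P\,,\qquad
1+(\partial_-+P)^{-1}(\partial_++Q)^{-1}V\,.
\end{gathered}
\end{equation}
Up to conjugation, each of the first three factors is free of at least one of $\partial_+$ and $\partial_-$, so its logarithm has no residue. The logarithm of the fourth is $V\partial_+^{-1}\partial_-^{-1}$ plus terms of lower order. Hence $\Lambda=\langle\tr V\rangle$.

Separating $H$ from the Christoffel symbol, and then using \eqref{fieldeq}, we get
\begin{align}
\tr V&=\big(R_{\nu\rho}-\tfrac14H_{\nu\kappa\lambda}H_\rho{}^{\kappa\lambda}-\tfrac12\nabla^\lambda H_{\lambda\nu\rho}\big)\,\partial_+X^\nu\partial_-X^\rho\nonumber\\
&=-2\big(\partial_\nu\partial_\rho\phi-\C^\lambda_{\nu\rho}\partial_\lambda\phi\big)\,\partial_+X^\nu\partial_-X^\rho
=-2\,\partial_+\partial_-\phi(X)\,.
\end{align}
This is a total derivative, and so $\Lambda=0$.

\paragraph{Evaluation on the poles.}
Take the top-order part of $\Lambda$, and expand each $I''$ in labels, probes and Fourier modes. A term in $\tr(GI'')^r(k|k)$ has the form
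\begin{equation}\label{chain}
\tr\prod_{i=1}^rG(k_i)\,I''(k_i|k_{i+1})\,,\qquad G(k)=-\frac1{2k_+k_-}\,,\qquad k_{r+1}=k_1=k\,.
\end{equation}
The differences $k_i-k_l$ are fixed, and each vertex is polynomial in $k$. For $i\neq l$, $k_i-k_l$ is, up to sign, the total frequency of the vertices on one arc between the two propagators. That arc carries a non-empty proper subset of the labels. By \eqref{nonres2}, both components of $k_i-k_l$ are therefore bounded away from zero. All poles of \eqref{chain} are thus simple, and the sums over Fourier modes below converge absolutely.

The denominator of \eqref{chain} is a polynomial in $k_+$ times a polynomial in $k_-$. Its coefficient of $1/(k_+k_-)$ at infinity is then the sum of the double residues at $k_{i+}=0$, $k_{l-}=0$, over all $i$ and $l$. Once all vertices are summed over, cyclic symmetry lets us set $i=1$ and cancel the factor $1/r$. There are two cases.
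\begin{itemize}
\item If $l=1$, then $k_1=0$ and the residue of $G(k_1)$ is $-\frac12$. By \eqref{hess}, the rest of the chain sums to $\Psi''(0|0)$.
\item If $l\neq1$, then $k_1=(0,\beta)$ and $k_l=(\alpha,0)$ with $\alpha,\beta\neq0$. The two propagators have residues $-1/(2\beta)$ and $-1/(2\alpha)$. Summed over their lengths, the two arcs give $\Psi''(0,\beta|\alpha,0)$ and $\Psi''(\alpha,0|0,\beta)$.
\end{itemize}
In both cases the remaining propagators have $k_+k_-\neq0$, so they agree with those in \eqref{hess}. With \eqref{elements} and \eqref{double} we arrive at
\begin{equation}
\Lambda=-\frac12\Box\Psi+\sum_{\alpha,\beta\neq0}\frac{\Psi_{\mu\nu}(\alpha,-\beta)\,\Psi^{\mu\nu}(-\alpha,\beta)}{4\alpha\beta}
=-\frac12\Box\Psi-\frac1{16}\{\Psi,\Psi\}_\otimes\,.
\end{equation}
Together with $\Lambda=0$, this proves \eqref{loop}.

\paragraph{The induction.}
Substituting $\Psi=4\sum_St_SM(S)$ into \eqref{loop} gives
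\begin{equation}
s_{1\ldots n}\,M(1\ldots n)=\sum_{\{S,\bar S\}}\big\{M(S),M(\bar S)\big\}_\otimes\,,
\end{equation}
summed over unordered splittings of the labels into two non-empty sets. For one particle, \eqref{defM} gives $M(j)=W_j\tilde W_j$. For $n\geq2$ we insert \eqref{mainM} for $S$ and $\bar S$, and use \eqref{factor}. Each unordered graph $[\Gamma_1,\Gamma_2]$ arises exactly once, with numerator $\N\tilde\N$ and denominator $s_{1\ldots n}d_{\Gamma_1}d_{\Gamma_2}$. This proves \eqref{mainM}.

\subsection{Closed form of the numerators}

All numerators follow from the left-nested ones by relabelling and the Jacobi relations. We now show that
\begin{align}\label{closed}
\N([\ldots[1,2],\ldots,n],x)=(-2)^{n-1}\sum_{(S_1,\ldots,S_r)}\ \sum_{m_1,\ldots,m_r}
&\varepsilon_1\cdot F_{S_1\setminus\{1\}}\cdot\J_{m_1}(p_{S_1})\nonumber\\
&\times\prod_{i=2}^r\frac{p_{\Theta_i}\cdot F_{S_i}\cdot\J_{m_i}(p_{S_i})}{\kappa_i+\cdots+\kappa_r}\,.
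\end{align}
The partitions and the sets $\Theta_i$ are as in \eqref{hopf}. We have put $\kappa_i=\omega_{S_i}+m_i$, and the integers $m_i$ are constrained by $\kappa_1+\cdots+\kappa_r=0$. The body enters only through the current \eqref{current}.

By \eqref{bracket} and \eqref{W}, $\{f,W_j\}=-2K_jf$, where $K_j$ is the derivative along $\delta x=\partial^{-1}(e_jF_j\cdot\dot x)$. The left-hand side of \eqref{closed} is therefore $(-2)^{n-1}K_n\cdots K_2W_1$. The $K_j$ act by the Leibniz rule, with
\begin{equation}\label{K}
K_j\,\dot x=e_j\,F_j\cdot\dot x\,,\qquad K_j\,e_l=e_l\;p_l\cdot\zeta_j\,,\qquad
\zeta_j=i\partial^{-1}(e_jF_j\cdot\dot x)\,.
\end{equation}
In the first relation we dropped a term $-\langle e_jF_j\cdot\dot x\rangle$. Neither this average nor its images under later derivatives contain label 1, so they vanish by \eqref{nonres}.

Each term of $K_n\cdots K_2W_1$ is described by a rooted tree of blocks of labels, with one factor $\dot x$ per block. We start from the block $\{1\}$. When $K_j$ acts on the $\dot x$ of a block, it appends $j$ to that block. When it acts on some $e_l$, with $l<j$, it opens a new block $\{j\}$ attached to the block of $l$. We thus obtain exactly one term for each partition of the labels, together with a choice of parent label $l<\min S$ for every block $S$ other than the root.

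Now insert \eqref{current} in every block. The root gives $\varepsilon_1\cdot F_{S_1\setminus\{1\}}\cdot\J_{m_1}(p_{S_1})$. Any other block gives $p_l\cdot F_{S_i}\cdot\J_{m_i}(p_{S_i})/\Omega_i$, where $\Omega_i$ is the sum of $\kappa$ over that block and its descendants. The non-root blocks form a forest, for which we use the standard eikonal identity
\begin{equation}\label{hook}
\prod_{i=2}^r\frac1{\Omega_i}=\sum_{\text{orderings}}\ \prod_{i=2}^r\frac1{\kappa_i+\cdots+\kappa_r}\,.
\end{equation}
The sum is over numberings of the blocks in which parents precede children. To check it by induction, note that the first block must be a root $\rho$ of the forest. The orderings starting with $\rho$ contribute $\Omega_\rho/(\kappa_2+\cdots+\kappa_r)$ times the left-hand side, and these fractions add up to one.

Finally, we exchange the sums over orderings and parent labels. For a fixed ordering, the allowed parents of $S_i$ are precisely the elements of $\Theta_i$. Summing over them produces $p_{\Theta_i}$, which proves \eqref{closed}.

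\section{Applications of the new double copy}
\label{sec:5}

\subsection{Three-point numerator}

For one massless particle with $\omega_1=-m\in\mathbb Z$, the numerator is $\N(1,x)=\varepsilon_1\cdot\J_m(p_1)$. Equation \eqref{mainM} then reduces to the known factorisation of the string's stress tensor \cite{DV}.

\subsection{Four-point numerator}

For two massless particles, \eqref{bracket} and \eqref{W} give
\begin{equation}\label{N2}
\N([1,2],x)=2\sum_{m_1+m_2=-\omega_{12}}
\frac{\J_{m_1}(p_1)\cdot F_1\cdot F_2\cdot\J_{m_2}(p_2)}{\omega_2+m_2}\,.
\end{equation}
The gravitational Compton amplitude of any smooth classical closed string is therefore
\begin{equation}\label{compton}
M(12;x,\tilde x)=\frac{\N([1,2],x)\,\tilde\N([1,2],\tilde x)}{s_{12}}\,.
\end{equation}

We can check the sign and normalisation on a resonance of a closed string, $\kappa=\omega_2+m_2\to0$. There $p_j\cdot\J_{m_j}(p_j)\to0$, so that $\N\simeq-s_{12}W_1W_2/\kappa$ and
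\begin{equation}
M\simeq\frac{s_{12}}{\kappa^2}\,W_1\tilde W_1\,W_2\tilde W_2\,.
\end{equation}
In \eqref{defM} the double pole comes from the exchange diagram $\frac14\langle I_1'\cdot GI_2'\rangle$. The resonant mode of $I_j'$ is $4ip_jW_j\tilde W_j$, and $G=-1/(2\kappa^2)$. This gives the same result.

\subsection{Five-point numerator}

Write \eqref{N2} as $-2\langle e_1\,\zeta_2\cdot F_1\cdot\dot x\rangle$ and act with $-2K_3$. Using \eqref{K} and \eqref{rules}, we find the manifestly gauge-invariant expression
\begin{equation}
\N([[1,2],3],x)=4\,\av{e_1\,\zeta_2\cdot F_1\cdot\big(e_3\,F_3\cdot\dot x+\dot x\;p_1\cdot\zeta_3\big)}-(1\leftrightarrow2)\,.
\end{equation}
The three-graviton amplitude of the string is
\begin{equation}
M(123;x,\tilde x)=\frac{\N([[1,2],3],x)\,\tilde\N([[1,2],3],\tilde x)}{s_{12}\,s_{123}}+\text{cyclic}(1,2,3)\,.
\end{equation}

\subsection{The straight line}

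For $x=v\tau$ we have $\J_m=v\,\delta_{m0}$, and $v\cdot p_{1\ldots n}=0$. Equation \eqref{N2} becomes $2\,v\cdot F_1\cdot F_2\cdot v/(v\cdot p_2)$, which is the four-point numerator of \cite{BCTW}. For general $n\geq2$, gauge invariance allows the replacement
\begin{equation}
\varepsilon_1\ \to\ \varepsilon_1-\frac{v\cdot\varepsilon_1}{v\cdot p_1}\,p_1=\frac{v\cdot F_1}{v\cdot p_1}
\end{equation}
in \eqref{closed}. Since $\kappa_i+\cdots+\kappa_r=-v\cdot(p_{S_1}+\cdots+p_{S_{i-1}})$, we recover \eqref{hopf} term by term. The Hopf-algebra numerators are thus nested Poisson brackets evaluated on a straight line.

\subsection{Rotating strings to all orders in spin}

Let $v^2=1$, let $n_1,n_2$ be orthonormal spacelike vectors orthogonal to $v$, and take
\begin{equation}
x(\tau)=\tilde x(\tau)=a\,(v\tau+n_1\cos\tau+n_2\sin\tau)\,.
\end{equation}
This null helix generates the rigidly rotating folded string, whose spin per unit mass is $a$. Write $p\cdot n_1=p_\perp\cos\varphi$ and $p\cdot n_2=p_\perp\sin\varphi$. The Jacobi-Anger expansion gives
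\begin{equation}\label{bessel}
\begin{split}
\J_m(p)&=a\Big[v\,\chi_m+\tfrac12(n_2+in_1)\,\chi_{m-1}+\tfrac12(n_2-in_1)\,\chi_{m+1}\Big]\,,\\
\chi_m&=i^me^{-im\varphi}J_m(ap_\perp)\,,
\end{split}
\end{equation}
where $J_m$ is a Bessel function. Equations \eqref{mainM}, \eqref{closed} and \eqref{bessel} give the amplitude of this spinning body with any number of gravitons, with no expansion in $a$.

As a check, take $n=1$, $D=4$ and $v\cdot p=0$, and choose $\varphi=0$. Then $p_\perp^2=-p_z^2$, where $z$ is the rotation axis, and the two helicities have $\varepsilon\cdot n_2=\pm\,\varepsilon\cdot v$. In terms of modified Bessel functions,
\begin{equation}
M=a^2(\varepsilon\cdot v)^2\big[I_0(ap_z)\pm I_1(ap_z)\big]^2\,.
\end{equation}
This is the classical three-point amplitude of the leading Regge trajectory \cite{CP}.

The higher multipoles of this string differ from those of Kerr. The strings of \cite{Firrotta}, whose multipoles approach Kerr, are also covered: for them, $x=\tilde x$ is one half of the endpoint trajectory given there. Equation \eqref{compton} expresses the classical Compton amplitude of each member of that family through the harmonics of this trajectory. We have not analysed the limit in which the Kerr multipoles are reached.

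\section{BCJ numerators for pure Yang-Mills theory}
\label{sec:6}

In \cite{BCTW,Hopf}, pure-gluon numerators are extracted from the pole at $s_{1\ldots n}=0$. The same can be done on any contour. In \eqref{defA} this pole occurs only in the term where a single Lorenz-gauge current $A_{1\ldots n}$ attaches to the Wilson line. Its residue is the colour-ordered amplitude of $n+1$ gluons, with
\begin{equation}\label{pol}
p_{n+1}=-p_{1\ldots n}\,,\qquad \varepsilon_{n+1}=\av{\dot x\,e^{ip_{1\ldots n}\cdot x}}\,.
\end{equation}
This polarisation is transverse, because $p_{n+1}\cdot\varepsilon_{n+1}$ is the average of a total derivative. The residue of \eqref{mainA} then gives
\begin{equation}
A^{\rm YM}(1\ldots n{+}1)=\sum_{\Gamma\ \text{ordered}}\frac{\N(\Gamma,x)}{d_\Gamma/s_{1\ldots n}}\bigg|_{s_{1\ldots n}=0}\,.
\end{equation}
Every contour obeying \eqref{nonres} and \eqref{pol} therefore supplies BCJ numerators for the same amplitude, each gauge invariant in the first $n$ legs. The earlier prescription $v\to\varepsilon_{n+1}$ is the complex straight line $x=\varepsilon_{n+1}\tau$. Changing the contour at fixed $\varepsilon_{n+1}$ is a generalised gauge transformation.

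\section{Conclusions}
\label{sec:7}

We have established the following, for all multiplicities and dimensions.
\begin{itemize}
\item[{\bf 1.}] {\bf Kinematic algebra.} The HEFT numerators are nested brackets in the Lie algebra generated by abelian Wilson lines under \eqref{bracket}. The algebra does not depend on the heavy body, which only selects the contour on which the brackets are evaluated.
\item[{\bf 2.}] {\bf Arbitrary periodic motion.} Gauge invariance, uniqueness and the absence of massless poles hold on every non-resonant contour, and the numerators have the closed form \eqref{closed}.
\item[{\bf 3.}] {\bf Double copy with spin and size.} Products of numerators give the tree amplitudes of a classical closed string with gravitons, dilatons and two-forms, to all orders in its multipoles.
\end{itemize}

Several questions remain open. One is the behaviour of \eqref{compton} along the family of \cite{Firrotta}, which would show whether the agreement with Kerr extends beyond three points. Another is whether corrections in the inverse mass follow from quantising \eqref{bracket}, as the vertex-operator construction of \cite{FVW} suggests. Finally, it would be interesting to use these amplitudes in unitarity cuts, as in \cite{BCTW2}, to study the self-gravity and mutual scattering of strings.

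\end{document}
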